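\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\d}{\partial}

\begin{document}
\title[Local zeta functions]
{A short proof of the meromorphy of local zeta functions
in a smooth model case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(x,y)=v(x,y)x^ay^b+h(x,y)$, where $v$ is smooth,
$v(0,0)\neq0$, and $h$ is a polynomial in $x$ of degree less than $a$
whose coefficients are flat functions of $y$.
Kamimoto and Nose proved that the local zeta functions of $f$ extend
meromorphically to the half-plane ${\rm Re}(s)>-1/a$, with poles only
at points $-k/b$, $k\in\N$.
We give a short, self-contained proof.
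A pointwise inequality shows that deleting $h$ changes the local zeta
function by a function holomorphic on this half-plane, and
integration by parts handles what is left.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the \emph{local zeta function}
\begin{equation}\label{eqn:1.1}
Z_f(\varphi)(s)=\int_{\R^2}|f(x,y)|^s\varphi(x,y)\,dxdy,
\qquad {\rm Re}(s)>0.
\end{equation}
Here $f$ is a real-valued smooth function on a small open neighborhood
$U$ of the origin in $\R^2$, and $\varphi\in C_0^\infty(U)$.
For real analytic $f$, it extends meromorphically to $\C$
(\cite{BeG69}, \cite{Ati70}).
For smooth $f$ this can fail, even when $f$ differs from a monomial
only by a flat function (\cite{KaN19}; see also \cite{Gre06}).

Kamimoto and Nose \cite{KaN20} studied the functions
\begin{equation}\label{eqn:1.2}
f(x,y)=v(x,y)x^ay^b+h(x,y),
\qquad h(x,y)=\sum_{j=0}^{a-1}x^jh_j(y),
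\end{equation}
where $a,b\in\N$, $v$ is smooth with $v(0,0)\neq0$, and each $h_j$ is
flat at the origin.
Their main theorem continues $Z_f(\varphi)$ meromorphically to
${\rm Re}(s)>-1/a$ and locates its poles.

Our aim is a simpler proof of that theorem.
We compare $f$ with $f_0=vx^ay^b$ under the integral sign.
For $s=-\rho$ with $0<\rho<1/a$, the integrals of $|f|^s$ and $|f_0|^s$
with respect to $x$ grow at most like a power of $1/|y|$.
Their difference, however, can be estimated with an extra factor
$|h|^\delta$ for a small $\delta>0$, and this factor decays faster than
every power of $|y|$.
Thus the difference is integrable, and the problem is reduced to $f_0$.
No information on the location of the zeros of $f$ is needed,
and neither is a decomposition of the $(x,y)$-plane.

Section~2 reviews earlier work, and Section~3 states the result.
Two lemmas in one variable are proved in Section~4,
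and the theorem is deduced from them in Section~5.
The proofs use none of the results quoted in Section~2.

\medskip
{\it Notation and symbols.}
\begin{itemize}
\item We write $\N=\{1,2,\ldots\}$. The functions $f,v,h_j$ are real-valued.
\item A smooth function is \emph{flat} at a point if its Taylor series
there is zero.
\end{itemize}

\section{Known results and description of the problem}

\subsection{Holomorphic continuation}

Let $f$ be smooth and not flat at the origin.
Greenblatt \cite{Gre06} determined the supremum of those $\rho>0$ for
which $|f|^{-\rho}$ is integrable near the origin: it is the reciprocal
of the Newton distance of $f$ in adapted coordinates.
For \eqref{eqn:1.2} with $a\leq b$, the supremum is $1/b$.
So \eqref{eqn:1.1} is holomorphic on ${\rm Re}(s)>-1/b$,
and the problem is to pass the line ${\rm Re}(s)=-1/b$,
beyond which the integral generally diverges.

\subsection{Meromorphic continuation}

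Following \cite{KaN20}, let $m_0(f)$ be the supremum of those $\rho>0$
such that $Z_f(\varphi)$ extends meromorphically to ${\rm Re}(s)>-\rho$
for every $\varphi\in C_0^\infty(U)$, with $U$ sufficiently small.
That paper divides the flat perturbations of $vx^ay^b$ into four cases
(A)--(D). Case (C) is \eqref{eqn:1.2} with $a\leq b$ and $h\not\equiv0$,
and the main result is the following.

\begin{theorem}[{\cite[Theorem~3.3]{KaN20}}]\label{thm:KN}
Suppose that $f$ has the form \eqref{eqn:1.2} with $1\leq a\leq b$.
For $\varphi$ of sufficiently small support, $Z_f(\varphi)$ has a
meromorphic extension to ${\rm Re}(s)>-1/a$, so that $m_0(f)\geq1/a$.
If $a<b$, every pole in this half-plane has the form $-k/b$ with
$k\in\N$ and $k<b/a$.
\end{theorem}

The proof in \cite{KaN20} factors $f$ by a theorem of Rychkov
\cite{Ryc01} and splits each quadrant into three parts, using a curve
$x=y^m$ and a cut-off function in $y$.
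On one part, $f/(x^ay^b)$ is shown to be smooth up to the boundary,
and a Taylor expansion in two variables gives a continuation with three
families of candidate poles.
The other two parts are estimated by a van der Corput-type lemma.
Finally, $m$ tends to infinity.
Of these steps, we keep only the van der Corput-type lemma.

Later, Kamimoto \cite{Kam22} obtained a lower bound for $m_0(f)$ for all
non-flat smooth functions of two variables.
He reduces the question by blowings up to a model similar to
\eqref{eqn:1.2}, whose analysis, as he notes, is essentially that of
\cite{KaN20}.
Nose \cite{Nos22} showed that, whenever $2\leq a<b$, some $f$ of the form
\eqref{eqn:1.2} satisfies $m_0(f)=1/a$.
Hence the half-plane in Theorem~\ref{thm:KN} cannot be enlarged in general.

\section{Main results}

From now on, $f$ is as in \eqref{eqn:1.2} and
\[
f_0(x,y)=v(x,y)x^ay^b.
\]
At the origin, $f$ and $f_0$ vanish and $\d_x^a(vx^a)=a!\,v(0,0)\neq0$.
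We can therefore fix $R\in(0,1/2]$ and $\mu>0$ such that
$Q=[-R,R]^2\subset U$ and
\begin{equation}\label{eqn:3.1}
|f|\leq1,\quad |f_0|\leq1,\quad v\neq0,\quad
|\d_x^a(vx^a)|\geq\mu\qquad\text{on $Q$.}
\end{equation}

\begin{theorem}\label{thm:main}
Let $a,b\in\N$, and let $\varphi$ be a smooth function supported in the
interior of $Q$.
\begin{enumerate}
\item[(i)] $Z_f(\varphi)-Z_{f_0}(\varphi)$ extends holomorphically to
${\rm Re}(s)>-1/a$.
\item[(ii)] $Z_f(\varphi)$ extends meromorphically to ${\rm Re}(s)>-1/a$.
Its poles there are simple and belong to $\{-k/b:k\in\N,\ k<b/a\}$.
\end{enumerate}
In particular, $m_0(f)\geq1/a$.
\end{theorem}

Part (ii) contains Theorem~\ref{thm:KN}.
Part (i) shows in addition that the residues do not depend on $h$;
they are computed in Remark~\ref{rem:res}.

\section{Auxiliary lemmas}

\subsection{A van der Corput-type lemma}

The first lemma is known. It is a special case of a lemma of
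Greenblatt \cite{Gre06}, which is derived in \cite[Lemma~4.5]{KaN20} from
a sublevel set estimate of Christ \cite{Chr85} (see also \cite{CCW99}).
We prove it directly by adapting the classical induction for
van der Corput's lemma, in which one separates cases according to the size
of a derivative \cite[Chapter~VIII]{Ste93}.

\begin{lemma}\label{lem:vdc}
Let $k\in\N$ and $0<\theta<1/k$.
If $I$ is an interval of length at most $1$ and $g\in C^k(I)$ is
real-valued with $|g^{(k)}|\geq\eta>0$ on $I$, then
\[
\int_I|g(x)|^{-\theta}dx\leq C(k,\theta)\,\eta^{-\theta},
\]
where $C(k,\theta)$ depends only on $k$ and $\theta$.
\end{lemma}

\begin{proof}
Dividing $g$ by $\eta$, we may assume $\eta=1$. We use induction on $k$.
By Rolle's theorem, $g'$ has at most $k-1$ zeros, so $I$ is a union of
at most $k$ intervals on which $g$ is strictly monotone.
The points where $|g|\geq1$ contribute at most $1$ to the integral, and
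the zeros of $g$ are finite in number.
The points where $0<|g|<1$ are of two kinds.

Where $|g'|\geq|g|^{1-1/k}$, we have
$|g|^{-\theta}\leq|g|^{\varepsilon-1}|g'|$ with $\varepsilon=1/k-\theta>0$.
Substituting $t=g(x)$ on each interval of monotonicity, we see that
these points contribute at most
$k\int_{-1}^1|t|^{\varepsilon-1}dt=2k/\varepsilon$.

Where $|g'|<|g|^{1-1/k}$, we must have $k\geq2$, and
$|g|^{-\theta}\leq|g'|^{-\theta'}$ with $\theta'=k\theta/(k-1)<1/(k-1)$.
By the induction hypothesis for $g'$, these points contribute at most
$C(k-1,\theta')$.
\end{proof}

\subsection{A difference of complex powers}

The second lemma is the usual interpolation between a bound on a function
and a bound on its derivative.

\begin{lemma}\label{lem:diff}
Let $\rho>0$ and $0<\delta<1$.
For $A,B\in(0,1]$ and ${\rm Re}(s)\geq-\rho$,
\[
|A^s-B^s|\leq
2|s|^\delta|A-B|^\delta\left(A^{-\rho-\delta}+B^{-\rho-\delta}\right).
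\]
\end{lemma}

\begin{proof}
We may assume $A\leq B$. Then $|t^s|\leq A^{-\rho}$ for $A\leq t\leq B$, so
\[
|A^s-B^s|\leq2A^{-\rho},\qquad
|A^s-B^s|=\left|s\int_A^Bt^{s-1}dt\right|\leq|s|\,|A-B|\,A^{-\rho-1}.
\]
Raise the first inequality to the power $1-\delta$ and the second to the
power $\delta$, and multiply.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Removal of the flat term}

We prove (i).
Take any $0<\rho<\theta<1/a$ and put $\delta=\theta-\rho\in(0,1)$.
Since $\d_x^ah=0$, \eqref{eqn:3.1} gives
$|\d_x^af|=|\d_x^af_0|\geq\mu|y|^b$ on $Q$.
Hence, by Lemma~\ref{lem:vdc},
\begin{equation}\label{eqn:5.1}
\int_{-R}^R\left(|f|^{-\theta}+|f_0|^{-\theta}\right)dx
\leq C|y|^{-b\theta}\qquad\text{for $0<|y|\leq R$.}
\end{equation}
In particular, $ff_0\neq0$ almost everywhere on $Q$.
Since the $h_j$ are flat, we also have
$|h(x,y)|^\delta\leq C'|y|^{b\theta}$ on $Q$.
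Together with \eqref{eqn:5.1}, this shows that
\[
G:=|h|^\delta\left(|f|^{-\theta}+|f_0|^{-\theta}\right)\in L^1(Q).
\]
Now apply Lemma~\ref{lem:diff} with $A=|f|$ and $B=|f_0|$, noting that
$|A-B|\leq|h|$. At every point of $Q$ where $ff_0\neq0$, we obtain
\[
\bigl||f|^s-|f_0|^s\bigr|\leq2|s|^\delta G
\qquad\text{for ${\rm Re}(s)\geq-\rho$.}
\]
Therefore the integrand of
\[
\int_Q\left(|f|^s-|f_0|^s\right)\varphi\,dxdy,
\]
which is entire in $s$, is dominated by an integrable function, locally
uniformly on ${\rm Re}(s)>-\rho$.
So the integral is holomorphic there.
It equals $Z_f(\varphi)(s)-Z_{f_0}(\varphi)(s)$ for ${\rm Re}(s)>0$.
As $\rho\in(0,1/a)$ was arbitrary, (i) follows.

\subsection{Meromorphy of the remaining integral}

By (i), it suffices to prove (ii) for $f_0$, and this is a classical
computation (cf.\ \cite{GeS64}).
Let $n\in\N$ and ${\rm Re}(s)>0$.
The function $|y|^{bs}y^n$ is of class $C^n$, and its $n$-th derivative is
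$(bs+1)\cdots(bs+n)|y|^{bs}$.
Integrating by parts $n$ times in $y$, we get
\begin{equation}\label{eqn:5.2}
Z_{f_0}(\varphi)(s)\prod_{k=1}^n(bs+k)
=\int_Q|x|^{as}|y|^{bs}(-y)^n\,\d_y^n\bigl(|v|^s\varphi\bigr)\,dxdy.
\end{equation}
Since $v\neq0$ on $Q$, the function $\d_y^n(|v|^s\varphi)$ is continuous
on $Q\times\C$ and entire in $s$.
Thus the right-hand side of \eqref{eqn:5.2} is holomorphic on
${\rm Re}(s)>\max\{-1/a,-(n+1)/b\}$.
For $n=b$, this is the half-plane ${\rm Re}(s)>-1/a$.
The polynomial on the left has only the simple zeros $-k/b$, and these lie
in the half-plane only if $k<b/a$. This proves (ii). \qed

\medskip

We close with three remarks, none of which is needed for the proof.

\begin{remark}\label{rem:res}
Let $k\in\N$ with $k<b/a$. Take $n=k$ in \eqref{eqn:5.2}, let $s\to-k/b$,
and integrate in $y$.
In view of (i), the result is that $Z_f(\varphi)$ is holomorphic at $-k/b$
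if $k$ is even, while for odd $k$ its residue there is
\[
\frac{2}{b\,(k-1)!}\int_{-R}^R|x|^{-ak/b}\,
\d_y^{k-1}\bigl(|v|^{-k/b}\varphi\bigr)(x,0)\,dx.
\]
This is positive for $\varphi=y^{k-1}\chi$ with $\chi\geq0$ and
$\chi(0,0)>0$.
So the poles that occur in ${\rm Re}(s)>-1/a$, as $\varphi$ varies, are
exactly the points $-k/b$ with $k$ odd and $k<b/a$.
\end{remark}

\begin{remark}
The form of $h$ was used only to ensure that $|\d_x^af|\geq\mu|y|^b$ and
that $h=O(|y|^N)$ on $Q$ for every $N$.
After decreasing $R$ and $\mu$, both hold for any real-valued smooth $h$
that is flat at every point of the $x$-axis, because then
$\d_x^ah=O(|y|^{b+1})$.
Thus Theorem~\ref{thm:main} also applies to
\[
f(x,y)=v(x,y)\,y^b
\left(x^a+\varepsilon_1(y)x^{a-1}+\cdots+\varepsilon_a(y)\right)
\]
with $a,b\in\N$ and flat $\varepsilon_j$.
Up to an exchange of the variables, this is the almost normal crossings
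form of \cite{Kam22}.
\end{remark}

\begin{remark}
Controlling integrals of negative powers under perturbation by means of
uniform one-dimensional estimates is a familiar idea in the study of
stability; see \cite{PSS99}, \cite{PhS00}.
The point in Section~5.1 is that the difference $|f|^s-|f_0|^s$ remains
integrable over $Q$ in a range of $s$ where its two terms need not be.
\end{remark}

\end{document}
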